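\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{\bf Symmetrization and local Tur\'an inequalities\\ for the whole spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tur\'an's theorem and its versions for the spectral radius rest on one principle, due to Zykov and to Motzkin and Straus: a graph can be symmetrized into a complete multipartite graph without loss. We extend this principle to all eigenvalues at once. For every graph $G$ there is a random complete multipartite graph, with the same expected number of cliques of each order, whose expected vector of cubed eigenvalues majorizes that of $G$. The result holds with arbitrary Hermitian edge weights, and it accounts for every smooth trace function that is compatible with symmetrization. It yields the optimal local Tur\'an inequality for every symmetric norm of the cubed spectrum. For example, for every real $p\ge4$,
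$$
\Bigl(\sum_{i}|\lambda_i(G)|^p\Bigr)^{2/p}
\le 2\sum_{e\in E(G)}\frac{\bigl((c_G(e)-1)^p+c_G(e)-1\bigr)^{2/p}}{c_G(e)(c_G(e)-1)},
$$
where $c_G(e)$ is the order of a largest clique through $e$. We find the sharp inequality and all extremal graphs for every $p\ge3$. The local spectral Tur\'an theorem of Liu and Ning is the limit $p\to\infty$. We also obtain an Erd\H{o}s--Stone--Simonovits theorem for Schatten norms, and the asymptotic maximum number of cycles of any given length in an $F$-free graph with $m$ edges whenever $\chi(F)\ge4$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and $n$ and $m$ denote the order and size of the graph $G$ under discussion. We write $A(G)$ for its adjacency matrix, $\omega(G)$ for its clique number, $k_s(G)$ for its number of $s$-cliques, and $c_G(uv)$ for the order of a largest clique through the edge $uv$. A \emph{$G$-matrix} is a Hermitian matrix $A=(a_{uv})$ indexed by $V(G)$ such that $a_{uv}=0$ unless $uv\in E(G)$. Its eigenvalues are $\lambda_1(A)\ge\dots\ge\lambda_n(A)$, and $\|A\|_p=(\sum_i|\lambda_i(A)|^p)^{1/p}$ is its Schatten $p$-norm. We abbreviate $\lambda_i(A(G))$ to $\lambda_i(G)$.

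Zykov~\cite{Zykov} proved Tur\'an's theorem by repeatedly replacing a vertex with a copy of a non-neighbor. Motzkin and Straus~\cite{MS} used the continuous form of this operation, which moves weight between two nonadjacent vertices. The method handles linear combinations of clique counts~\cite{Bollobas}, counts of complete multipartite subgraphs~\cite{GPS}, and the spectral radius~\cite{Guiduli}. It underlies Wilf's bound $\lambda_1(G)\le(1-1/\omega(G))n$~\cite{Wilf}, Nikiforov's bound $\lambda_1^2(G)\le(1-1/\omega(G))2m$~\cite{N02}, and their common extension to walks~\cite{N06}. After the local forms of Tur\'an's theorem due to Brada\v{c}~\cite{Bradac} and to Malec and Tompkins~\cite{MT}, Liu and Ning obtained the following inequality.

\begin{theorem}[Liu--Ning~\cite{LN}]\label{thm:LN}
Every nonnegative $G$-matrix $A$ satisfies
$$
\lambda_1^2(A)\le2\sum_{uv\in E(G)}\frac{c_G(uv)-1}{c_G(uv)}\,a_{uv}^2 .
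$$
\end{theorem}

Liu, Sun, Wang and Wu~\cite{LSWW} combined Theorem~\ref{thm:LN} with a Markov-chain estimate to localize Nikiforov's walk inequality, as conjectured by Kannan, Kumar and Pragada.

These spectral results concern a single eigenvalue, to which symmetrization applies through the Rayleigh quotient. The Tur\'an inequalities known for further eigenvalues required other tools. Coutinho, Liu, Spier, Tang and Zhang proved the Bollob\'as--Nikiforov conjecture~\cite{BN} on $\lambda_1^2+\lambda_2^2$ through a theorem on planar Gram matrices, and Shaik localized their result; see~\cite{ZY} for both statements. Liu, Tang and Zhang~\cite{LTZ} extended Wilf's bound to the positive square energy using doubly nonnegative matrices. This leaves a basic question: which functions of the spectrum can be symmetrized?

We answer it in terms of the cubes of the eigenvalues. Put
$$
\Lambda(A)=\bigl(\lambda_1^3(A),\dots,\lambda_n^3(A)\bigr),\qquad
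S_k(A)=\lambda_1^3(A)+\dots+\lambda_k^3(A).
$$
For $t\in\R_{\ge0}^{V(G)}$, let $A_t$ be the $G$-matrix with entries $\sqrt{t_ut_v}\,a_{uv}$. A function on $\R^n$ is \emph{symmetric} if it is invariant under permutations of the coordinates.

\begin{theorem}[Symmetrization of the spectrum]\label{thm:main}
For every graph $G$ there is a random vector $t\in\mathbb Z_{\ge0}^{V(G)}$, supported on a clique and satisfying $\sum_vt_v=n$, with the following properties.
\begin{enumerate}
\item[\rm(i)] $\EE\prod_{v\in K}t_v=1$ for every clique $K$ of $G$.
\item[\rm(ii)] $S_k(A)\le\EE\,S_k(A_t)$ for every $G$-matrix $A$ and every $k$, with equality for $k=n$.
\item[\rm(iii)] $\Phi(\Lambda(A))\le\EE\,\Phi(\Lambda(A_t))$ for every $G$-matrix $A$ and every symmetric convex function $\Phi:\R^n\to\R$.
\end{enumerate}
\end{theorem}

Let $H$ be obtained from $G$ by replacing each vertex $v$ with $t_v$ pairwise nonadjacent copies. Then $H$ is a complete multipartite graph of order $n$ with at most $\omega(G)$ parts, and its spectrum is that of $A(G)_t$. By (i), $\EE\,k_s(H)=k_s(G)$ for all $s$. Hence (iii) gives the following spectral extension of the theorem of Bollob\'as~\cite{Bollobas}.

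\begin{corollary}\label{cor:multipartite}
Let $\Phi$ be symmetric and convex, and let $b_2,\dots,b_n$ be real numbers. Among the $K_{c+1}$-free graphs of order $n$, the function $\Phi(\Lambda(A(G)))+\sum_sb_sk_s(G)$ is maximized by a complete multipartite graph.
\end{corollary}

The cubes cannot be avoided. We show in Theorem~\ref{thm:converse} that a smooth trace function $\tr\varphi(A)$ is compatible with symmetrization if and only if $\varphi(z)$ is its quadratic Taylor polynomial plus a convex function of $z^3$.

Our second result reduces local Tur\'an inequalities to a question about vectors with zero sum.

\begin{theorem}[Edge-local norm inequality]\label{thm:local}
Let $\Phi:\R^n\to\R_{\ge0}$ be symmetric, convex and positively homogeneous of degree one. For $2\le c\le n$, let $\gamma_\Phi(c)$ be the maximum of $\Phi(x_1^3,\dots,x_c^3,0,\dots,0)^{2/3}$ subject to $\sum_ix_i=0$ and $\sum_ix_i^2=1$. Then every $G$-matrix $A$ satisfies
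\begin{equation}\label{eq:local}
\Phi(\Lambda(A))^{2/3}\le2\sum_{uv\in E(G)}\gamma_\Phi\bigl(c_G(uv)\bigr)|a_{uv}|^2 .
\end{equation}
Moreover, none of the coefficients $\gamma_\Phi(c)$ can be decreased.
\end{theorem}

For instance, take $\Phi(y)=\sum_i\max\{y_i,0\}$. If $x\in\R^c$ has zero sum, then its positive and negative parts satisfy $\|x_+\|_2^2\le\|x_+\|_1^2=\|x_-\|_1^2\le(c-1)\|x_-\|_2^2$. Thus $\|x_+\|_3^2\le(1-1/c)\|x\|_2^2$, and \eqref{eq:local} gives
\begin{equation}\label{eq:positive}
\Bigl(\sum_{\lambda_i(A)>0}\lambda_i^3(A)\Bigr)^{2/3}\le2\sum_{uv\in E(G)}\frac{c_G(uv)-1}{c_G(uv)}\,|a_{uv}|^2 .
\end{equation}
So all positive eigenvalues fit under the bound of Theorem~\ref{thm:LN}. To include the negative ones, define for $p\ge3$ and $c\ge2$
$$
\gamma_p(c)=
\begin{cases}
2^{2/p-1}, & \text{if $c=3$ and $p<4$},\\[1ex]
\dfrac{\bigl((c-1)^p+c-1\bigr)^{2/p}}{c(c-1)}, & \text{otherwise}.
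\end{cases}
$$

\begin{theorem}[Edge-local Schatten inequality]\label{thm:schatten}
For every real $p\ge3$ and every $G$-matrix $A$,
\begin{equation}\label{eq:schatten}
\|A\|_p^2\le2\sum_{uv\in E(G)}\gamma_p\bigl(c_G(uv)\bigr)|a_{uv}|^2 .
\end{equation}
If $A=A(G)$ and $m\ge1$, then equality holds exactly when the non-isolated vertices of $G$ induce one of the following: a complete bipartite graph; a regular complete multipartite graph with at least four parts; a regular complete tripartite graph, with $p>4$; or any complete tripartite graph, with $p=4$.
\end{theorem}

Let $w_r(v)$ count the $r$-vertex walks that start at $v$. Theorem~\ref{thm:schatten} has a version for walks. Since $\gamma_p(c)\to1-1/c$, its limit as $p\to\infty$ is the edge-local inequality of~\cite{LSWW}.

\begin{corollary}[Walk inequality]\label{cor:walk}
For every real $p\ge3$ and every integer $r\ge2$,
$$
\|A(G)\|_{pr/2}^{\,r}\le\sum_{uv\in E(G)}\gamma_p\bigl(c_G(uv)\bigr)\bigl(w_{r-1}(u)+w_{r-1}(v)\bigr).
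$$
\end{corollary}

Control of the whole spectrum also gives sharp bounds for closed walks, including those of odd length. Write
$$
W_\ell(c,m)=\bigl((c-1)^\ell+(-1)^\ell(c-1)\bigr)\Bigl(\frac{2m}{c(c-1)}\Bigr)^{\ell/2}.
$$
A regular complete $c$-partite graph with $m$ edges has exactly $W_\ell(c,m)$ closed walks of length $\ell$.

\begin{theorem}[Closed walks and arbitrary forbidden graphs]\label{thm:closed}
Let $\ell\ge3$ and $c\ge2$ be integers, with $c\ge3$ if $\ell$ is odd.
\begin{enumerate}
\item[\rm(i)] Every $K_{c+1}$-free graph $G$ satisfies $\tr A(G)^\ell\le W_\ell(c,m)$.
\item[\rm(ii)] Fix $p\ge3$ and a graph $F$ with $\chi(F)=c+1$. Over all $F$-free graphs with $m$ edges, as $m\to\infty$, the maximum of $\|A(G)\|_p^2$ is $(\gamma_p(c)+o(1))2m$, and the maximum number of copies of $C_\ell$ is $(1+o(1))W_\ell(c,m)/(2\ell)$.
\end{enumerate}
\end{theorem}

For triangles, (i) is due to Fisher and Ryan~\cite{FR}, and the count in (ii) to Radcliffe and Uzzell~\cite{RU}. The first assertion of (ii) implies the edge-spectral Erd\H{o}s--Stone--Simonovits theorem of Li, Liu and Zhang~\cite{LLZ}.

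Theorem~\ref{thm:main} gives exact results at every order as well. We illustrate this with the Estrada index $\tr e^{A(G)}$. Let $T_c(n)$ be the $c$-partite Tur\'an graph.

\begin{corollary}\label{cor:estrada}
For all $n\ge c\ge2$, the graph $T_c(n)$ is the unique $K_{c+1}$-free graph of order $n$ with maximum Estrada index.
\end{corollary}

The idea of the proof is as follows. Moving weight inside an independent set is described by a diagonal matrix $D$ with $DAD=0$. Because of this identity, the second variation of $S_k$ collapses to a sum of nonnegative terms. All the functions $S_k$ are therefore convex along every symmetrization, and a single random sequence of symmetrizations serves all of them.

Section~\ref{sec:convexity} proves this convexity and Theorem~\ref{thm:main}. Section~\ref{sec:local} proves the remaining results stated above. Section~\ref{sec:comparison} compares the exponent $3$ with smaller exponents and gives the converse to our symmetrization result.

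\section{A convexity estimate for the cubed spectrum}\label{sec:convexity}

We use two standard facts; see~\cite{Bhatia}. The first is Ky Fan's principle: any $k$ diagonal entries of a Hermitian matrix have sum at most the sum of its $k$ largest eigenvalues. The second concerns nonincreasing vectors $y,y'\in\R^n$ with $\sum_{i\le k}y_i\le\sum_{i\le k}y_i'$ for all $k$ and equality for $k=n$. In this case $y$ is \emph{majorized} by $y'$, and $\Phi(y)\le\Phi(y')$ for every symmetric convex $\Phi$.

\begin{lemma}\label{lem:second}
Let $A$ and $D$ be Hermitian matrices with $DAD=0$. For small real $s$, set
$$
A(s)=(I+sD)^{1/2}A\,(I+sD)^{1/2}.
$$
Let $(d_{ij})$ be the matrix of $D$ in an orthonormal eigenbasis of $A$ with eigenvalues $\lambda_1\ge\dots\ge\lambda_n$. Then for every $k$, as $s\to0$,
$$
S_k(A(s))+S_k(A(-s))-2S_k(A)\ge6s^2\sum_{\substack{i\le k<j\\ \lambda_i>\lambda_j}}|d_{ij}|^2\frac{\lambda_i^2\lambda_j^2}{\lambda_i-\lambda_j}+O(|s|^3).
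$$
\end{lemma}

\begin{proof}[\bf Proof]
All matrices are written in the chosen eigenbasis. The diagonal entries of $DAD=0$ give
\begin{equation}\label{eq:null}
\sum_j|d_{ij}|^2\lambda_j=0\qquad\text{for every } i.
\end{equation}
Put $N=ADA^2+A^2DA$. Since $DAD=0$, we have $A(I+sD)A(I+sD)A=A^3+sN$. Using $(I+sD)^{1/2}=I+\frac s2D-\frac{s^2}8D^2+O(|s|^3)$, we obtain
$$
A(s)^3=(I+sD)^{1/2}(A^3+sN)(I+sD)^{1/2}=A^3+sM_1+s^2M_2+O(|s|^3),
$$
where
\begin{align*}
M_1&=\tfrac12(DA^3+A^3D)+N,\\
M_2&=\tfrac14DA^3D-\tfrac18(D^2A^3+A^3D^2)+\tfrac12(DA^2DA+ADA^2D).
\end{align*}
Let $h_{ij}=\lambda_i^2+\lambda_i\lambda_j+\lambda_j^2$. Then $(M_1)_{ij}=\frac12d_{ij}(\lambda_i+\lambda_j)h_{ij}$ and
$$
(M_2)_{ii}=\sum_j|d_{ij}|^2\Bigl(\frac{\lambda_j^3-\lambda_i^3}{4}+\lambda_i\lambda_j^2\Bigr).
$$
Subtracting $\lambda_i^2$ times \eqref{eq:null} turns this into
\begin{equation}\label{eq:M2}
(M_2)_{ii}=-\frac14\sum_j|d_{ij}|^2(\lambda_i-\lambda_j)(h_{ij}+4\lambda_i\lambda_j).
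\end{equation}
The summand in \eqref{eq:M2} is antisymmetric in $i$ and $j$. Hence only the pairs with $i\le k<j$ contribute to $\sum_{i\le k}(M_2)_{ii}$.

For $i\le k<j$, let
$$
\kappa_{ij}=\frac{\lambda_i+\lambda_j}{2(\lambda_i-\lambda_j)}\quad\text{if }\lambda_i>\lambda_j,\qquad \kappa_{ij}=0\quad\text{if }\lambda_i=\lambda_j .
$$
Define a skew-Hermitian matrix $X$ by $X_{ij}=-\kappa_{ij}d_{ij}$ and $X_{ji}=\kappa_{ij}d_{ji}$ for these pairs, all other entries being zero. Cubing preserves the order of real numbers, so $S_k(A(s))$ is the sum of the $k$ largest eigenvalues of $A(s)^3$. Since $e^{sX}$ is unitary, Ky Fan's principle gives
\begin{equation}\label{eq:minorant}
S_k(A(s))\ge g(s):=\sum_{i\le k}\bigl(e^{-sX}A(s)^3e^{sX}\bigr)_{ii},\qquad g(0)=S_k(A).
\end{equation}
The coefficient of $s^2$ in $e^{-sX}A(s)^3e^{sX}$ is $M_2+[M_1,X]+\frac12[[A^3,X],X]$, where brackets denote commutators. For $i\le k$,
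\begin{align*}
[M_1,X]_{ii}&=\sum_{j>k}|d_{ij}|^2\kappa_{ij}(\lambda_i+\lambda_j)h_{ij},\\
\tfrac12[[A^3,X],X]_{ii}&=-\sum_{j>k}|d_{ij}|^2\kappa_{ij}^2(\lambda_i-\lambda_j)h_{ij}.
\end{align*}
Together with \eqref{eq:M2}, this shows that a pair $i\le k<j$ with $\lambda_i=\lambda_j$ contributes nothing to the coefficient of $s^2$ in $g$. A pair with $\lambda_i>\lambda_j$ contributes $|d_{ij}|^2$ times
$$
\frac{(\lambda_i+\lambda_j)^2h_{ij}}{4(\lambda_i-\lambda_j)}-\frac{(\lambda_i-\lambda_j)(h_{ij}+4\lambda_i\lambda_j)}4
=\frac{\lambda_i\lambda_j\bigl(h_{ij}-(\lambda_i-\lambda_j)^2\bigr)}{\lambda_i-\lambda_j}
=\frac{3\lambda_i^2\lambda_j^2}{\lambda_i-\lambda_j}.
$$
Adding \eqref{eq:minorant} at $s$ and at $-s$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $A$ be a $G$-matrix, and let $t',t''\in\R_{\ge0}^{V(G)}$ agree outside an independent set of $G$. As $t$ runs over the segment from $t'$ to $t''$, the function $S_k(A_t)$ is convex for every $k$, the function $S_n(A_t)$ is affine, and $\Phi(\Lambda(A_t))$ is convex for every symmetric convex $\Phi$.
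\end{lemma}

\begin{proof}[\bf Proof]
Let $\delta=t''-t'$ and $f(a)=S_k(A_{t'+a\delta})$, a continuous function on $[0,1]$. Fix $a\in(0,1)$ and put $t=t'+a\delta$. If $\delta_v\ne0$, then $t_v>0$. Let $D$ be the diagonal matrix with entry $\delta_v/t_v$ at these vertices and $0$ elsewhere. The support of $\delta$ is independent, so $DA_tD=0$. Also $A_{t+s\delta}=(I+sD)^{1/2}A_t(I+sD)^{1/2}$. By Lemma~\ref{lem:second},
\begin{equation}\label{eq:schwarz}
\liminf_{s\to0}\frac{f(a+s)+f(a-s)-2f(a)}{s^2}\ge0 .
\end{equation}
If $f$ were not convex, then for some $\varepsilon>0$ and some affine function $L$, the function $f(a)+\varepsilon a^2-L(a)$ would have a local maximum in $(0,1)$. This contradicts \eqref{eq:schwarz}.

Next, $S_n(A_t)=\tr A_t^3=\sum_{u,v,w}t_ut_vt_w\,a_{uv}a_{vw}a_{wu}$. Only triangles contribute, and a triangle meets an independent set at most once. So this function is affine on the segment.

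It follows that for points $\sigma,\tau$ of the segment and $\theta\in[0,1]$, the vector $\Lambda(A_{\theta\sigma+(1-\theta)\tau})$ is majorized by $\theta\Lambda(A_\sigma)+(1-\theta)\Lambda(A_\tau)$. Applying $\Phi$ and using its convexity gives the last assertion.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
We run Zykov's symmetrization with random choices. Start from $t=\one$. While the support of $t$ contains two nonadjacent vertices, take the first such pair $u,v$ in a fixed order. Replace $(t_u,t_v)$ with $(t_u+t_v,0)$ with probability $t_u/(t_u+t_v)$, and with $(0,t_u+t_v)$ otherwise. After fewer than $n$ steps we reach an integer vector with sum $n$ that is supported on a clique. The process does not depend on $A$.

At each step, the two possible new vectors agree outside $\{u,v\}$, and their mean is the current vector. By Lemma~\ref{lem:convex} and Jensen's inequality, the expectations of $S_k(A_t)$ and $\Phi(\Lambda(A_t))$ do not decrease, and that of $S_n(A_t)$ is unchanged. A clique $K$ contains at most one of $u$ and $v$, so the expectation of $\prod_{w\in K}t_w$ is also unchanged. This proves (i)--(iii).
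\end{proof}

For the local inequalities we need a variant that preserves a weighted number of edges.

\begin{lemma}\label{lem:clique}
Let $A\ne0$ be a $G$-matrix, let $\Phi$ be symmetric and convex, and let $b_{uv}>0$ for $uv\in E(G)$. Put $Q(t)=\sum_{uv\in E(G)}b_{uv}|a_{uv}|^2t_ut_v$. Then some $t\ge0$ supported on a clique satisfies
\begin{equation}\label{eq:reduction}
Q(t)=Q(\one)\qquad\text{and}\qquad\Phi(\Lambda(A_t))\ge\Phi(\Lambda(A)).
\end{equation}
\end{lemma}

\begin{proof}[\bf Proof]
Among all $t\ge0$ satisfying \eqref{eq:reduction}, choose one with the smallest support. For $u$ in the support, the partial derivative $Q_u=\partial Q/\partial t_u$ is positive at $t$. Indeed, otherwise row $u$ of $A_t$ vanishes and we could set $t_u=0$.

Suppose that the support contains nonadjacent vertices $u$ and $v$. With the other coordinates fixed, $Q$ equals $Q_ut_u+Q_vt_v$ plus a constant. Its level set through $t$ in the quadrant $t_u,t_v\ge0$ is therefore a segment, and both endpoints have smaller support than $t$. By Lemma~\ref{lem:convex}, one of them satisfies \eqref{eq:reduction}, a contradiction.
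\end{proof}

\section{The localized inequalities}\label{sec:local}

We begin with the general inequality. We then compute its coefficients for Schatten norms, determine the extremal graphs, and turn to walks.

\begin{proof}[\bf Proof of Theorem~\ref{thm:local}]
We may assume that $A\ne0$. Let $\varepsilon>0$, and apply Lemma~\ref{lem:clique} with $b_{uv}=2\gamma_\Phi(c_G(uv))+\varepsilon$. Let $c\ge2$ be the order of the clique supporting the resulting vector $t$. The matrix $A_t$ has trace zero and at most $c$ nonzero eigenvalues. Every edge of the clique has $c_G(uv)\ge c$, and $\gamma_\Phi$ is nondecreasing by definition. Hence
$$
\Phi(\Lambda(A))^{2/3}\le\Phi(\Lambda(A_t))^{2/3}\le\gamma_\Phi(c)\|A_t\|_2^2\le Q(t)=Q(\one).
$$
Letting $\varepsilon\to0$ gives \eqref{eq:local}.

By the Schur--Horn theorem, every vector in $\R^c$ with zero sum is the spectrum of a real symmetric matrix with zero diagonal. So equality in \eqref{eq:local} is attained by a nonzero matrix when $G$ is $K_c$ together with $n-c$ isolated vertices. Thus $\gamma_\Phi(c)$ cannot be decreased.
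\end{proof}

The inequality in the next lemma is a case of a conjecture of Holevo and Utkin~\cite{HU}, who proved it for $c=3$. The conjecture was settled by Zhang~\cite{Zhang}. We include a short proof for $p\ge3$ because we need the cases of equality.

\begin{lemma}\label{lem:vector}
Let $p\ge3$, and let $x\in\R^c$ be a nonzero vector with zero sum. Then $\|x\|_p^2\le\gamma_p(c)\|x\|_2^2$. Equality always holds if $c=2$ or $(c,p)=(3,4)$. If $c=3$ and $p<4$, it holds exactly for the permuted multiples of $(1,-1,0)$. In all other cases, it holds exactly for the permuted multiples of $(c-1,-1,\dots,-1)$.
\end{lemma}

\begin{proof}[\bf Proof]
The case $c=2$ is clear, and three numbers with zero sum satisfy $2\sum_ix_i^4=(\sum_ix_i^2)^2$. Assume that $c\ge3$ and $(c,p)\ne(3,4)$. Let $x$ maximize $\sum_i|x_i|^p$ subject to $\sum_ix_i=0$ and $\sum_ix_i^2=1$. We first show that $x$ is a permuted multiple of
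$$
\xi=(1,-1,0,\dots,0)\qquad\text{or}\qquad\eta=(c-1,-1,\dots,-1).
$$
By Lagrange's rule, the coordinates of $x$ are roots of $R(z)=\sgn(z)|z|^{p-1}-az-b$ for some $a,b\in\R$. If $x_i=x_j$ with $i\ne j$, then the second-order condition in the tangent direction $e_i-e_j$ gives $R'(x_i)\le0$. Since $R'(z)=(p-1)|z|^{p-2}-a$ has at most two zeros, $x$ takes two or three distinct values.

Suppose that $x$ takes two values. Both are nonzero. If both were repeated, then all $x_i^2<1/2$, and so $\sum_i|x_i|^p<2^{1-p/2}$, which is the value at $\xi/\sqrt2$. Hence $x$ is a permuted multiple of $\eta$.

Suppose that $x$ takes three values. By Rolle's theorem, both zeros of $R'$ lie strictly between the smallest and the largest value. So $R'$ is positive at these two values, and each occurs once. Up to sign and order,
$$
x=(\alpha,-\mu,\dots,-\mu,-\beta),\qquad 0\le\mu<\beta,\qquad\alpha=\beta+(c-2)\mu .
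$$
If $\mu=0$, we obtain $\xi$. Let $\mu>0$. Eliminating $a$ and $b$ from the three equations $R=0$ gives $H(p-1)=0$, where
$$
H(q)=(\beta-\mu)\alpha^q+(\alpha+\beta)\mu^q-(\alpha+\mu)\beta^q .
$$
The function $H(q)/\beta^q$ is strictly convex in $q$. Direct calculation gives $H(1)=0$ and
\begin{align*}
H(2)&=(\beta-\mu)\bigl(\alpha(\alpha-\beta-\mu)-\beta\mu\bigr),\\
H(3)&=(\beta-\mu)(\alpha+\beta)(\alpha+\mu)(\alpha-\beta-\mu).
\end{align*}
If $c=3$, then the zeros of $H$ are exactly $1$ and $3$, which forces $p=4$. If $c\ge4$, then $H(2)\ge(\beta-\mu)(\alpha-\beta)\mu>0$, so $H(q)>0$ for all $q\ge2$. Both cases are contradictory.

It remains to compare $\xi$ and $\eta$. After normalization, the value at $\eta$ divided by the value at $\xi$ is
$$
\frac{(c-1)^p+c-1}{2\binom c2^{p/2}} .
$$
This ratio is strictly convex in $p$ and equals $1$ at $p=2$. For $c=3$ it also equals $1$ at $p=4$, so it is less than $1$ for $3\le p<4$ and greater than $1$ for $p>4$. For $c=4$ it equals $5/(2\sqrt6)>1$ at $p=3$, so it exceeds $1$ for all $p\ge3$. Appending zeros to $(3,-1,-1,-1)$ shows that $\xi$ is not optimal for any $c\ge4$. The lemma follows.
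\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:schatten}]
Let $\Phi$ be the $\ell_{p/3}$-norm. Then $\Phi(\Lambda(A))^{2/3}=\|A\|_p^2$, and $\gamma_\Phi=\gamma_p$ by Lemma~\ref{lem:vector}. Theorem~\ref{thm:local} gives \eqref{eq:schatten}. We also see that $\gamma_p$ is nondecreasing.

Now suppose that $A=A(G)$ attains equality. We may assume that $G$ has no isolated vertices. Let $u$ and $v$ be nonadjacent. Put $Q_u=\sum_{w\in N_G(u)}\gamma_p(c_G(uw))$, and define $Q_v$ likewise. Let $D$ be the diagonal matrix whose only nonzero entries are $D_{uu}=1/Q_u$ and $D_{vv}=-1/Q_v$. We use the notation of Lemma~\ref{lem:second}. The right-hand side of \eqref{eq:schatten} is the same for $A(s)$ as for $A$, so $\|A(s)\|_p\le\|A\|_p$ for all small $s$.

Let $g_i=\frac p3\sgn(\lambda_i)|\lambda_i|^{p-3}$, with $g_i=0$ if $\lambda_i=0$. This is a subgradient of $|y|^{p/3}$ at $y=\lambda_i^3$, and $g_1\ge\dots\ge g_n$. Summation by parts gives
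$$
0\ge\|A(s)\|_p^p-\|A\|_p^p\ge\sum_{k<n}(g_k-g_{k+1})\bigl(S_k(A(s))-S_k(A)\bigr)+g_n\bigl(S_n(A(s))-S_n(A)\bigr).
$$
Add these inequalities at $s$ and at $-s$. The terms with $S_n$ cancel by Lemma~\ref{lem:convex}. When $k$ is the number of positive eigenvalues, we have $g_k>g_{k+1}$. Dividing by $s^2$ and applying Lemma~\ref{lem:second}, we conclude that $d_{ij}=0$ whenever $\lambda_i>0>\lambda_j$.

Consequently, if $\lambda_i\ne0$, then all nonzero terms in \eqref{eq:null} have the same sign. So $d_{ij}=0$ whenever $\lambda_i\lambda_j\ne0$, that is, $ADA=0$. In the vertex basis, the diagonal entries of this identity read $a_{wu}/Q_u=a_{wv}/Q_v$. Hence $N_G(u)=N_G(v)$. This holds for all nonadjacent pairs, so $G$ is complete multipartite.

Finally, let $G$ be any complete multipartite graph, with part sizes $n_1,\dots,n_c$ and $c\ge2$. All edges have $c_G(uv)=c$. Let $B$ be the $c\times c$ matrix with zero diagonal and off-diagonal entries $\sqrt{n_in_j}$. It is congruent to $A(K_c)$, hence nonsingular, and its eigenvalues are the nonzero eigenvalues of $G$. Thus $G$ attains equality exactly when the spectrum of $B$ attains equality in Lemma~\ref{lem:vector}. This always happens if $c=2$ or $(c,p)=(3,4)$, and it never happens if $c=3$ and $p<4$.

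In the remaining cases it happens exactly when $B+\beta I$ has rank one for some $\beta$. As $c\ge3$, rank one forces $\beta=B_{ij}B_{ik}/B_{jk}=n_i$ for all distinct $i,j,k$. Conversely, if all parts have size $\beta$, then $B+\beta I$ has rank one. This gives the stated list.
\end{proof}

We pass to walks by choosing edge weights from walk counts, an idea taken from~\cite{LSWW}. The Markov-chain estimate used there concerns only the Perron root, and we replace it by interpolation.

\begin{proof}[\bf Proof of Corollary~\ref{cor:walk}]
The case $r=2$ is \eqref{eq:schatten}. Let $k=r-2\ge1$ and $A=A(G)$. We may assume that $G$ has edges and no isolated vertices. Put $z=A^k\one$ and $Z=\diag(z)$, so that $z_v=w_{r-1}(v)>0$. The positive vector $h$ with $h_v=\prod_{j=0}^{k-1}(A^j\one)_v^{1/k}$ satisfies, by H\"older's inequality,
$$
(Ah)_v\le\prod_{j=0}^{k-1}(A^{j+1}\one)_v^{1/k}=z_v^{1/k}h_v .
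$$
So the nonnegative matrix $Z^{-1/k}A$ has spectral radius at most $1$. It is similar to the symmetric matrix $N=Z^{-1/(2k)}AZ^{-1/(2k)}$, and hence $\|N\|_\infty\le1$.

Let $Y=Z^{r/(4k)}$ and $\Theta(\zeta)=Y^\zeta NY^\zeta$. Then $\Theta(2/r)=A$, and $\Theta(1)$ is the $G$-matrix $B=Z^{1/4}AZ^{1/4}$. The three-lines theorem for Schatten norms~\cite[Chapter~2]{Simon} states that a matrix function which is analytic and bounded on the strip $0\le\operatorname{Re}\zeta\le1$ satisfies
$$
\|\Theta(\theta)\|_{p/\theta}\le\sup_{y\in\R}\|\Theta(iy)\|_\infty^{1-\theta}\,\sup_{y\in\R}\|\Theta(1+iy)\|_p^{\theta}\qquad(0<\theta<1).
$$
The matrices $Y^{iy}$ are unitary. Taking $\theta=2/r$ and then using \eqref{eq:schatten}, we get
$$
\|A\|_{pr/2}^{\,r}\le\|B\|_p^2\le2\sum_{uv\in E(G)}\gamma_p(c_G(uv))\sqrt{z_uz_v}\le\sum_{uv\in E(G)}\gamma_p(c_G(uv))(z_u+z_v).
$$
This is the required inequality.
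\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:closed}]
(i) For even $\ell$, apply \eqref{eq:schatten} with $p=\ell$ and use the monotonicity of $\gamma_\ell$.

Let $\ell$ be odd and $m\ge1$. Let $A$ be the positive multiple of $A(G)$ with $\tr A^2=c(c-1)$. We must show that $\tr A^\ell\le(c-1)^\ell-(c-1)$. Put $j=\ell-2$ and
$$
u(z)=z^j-jz-(j-1),\qquad\varphi(z)=z^2\max\{u(z),0\}.
$$
Then
\begin{equation}\label{eq:majorant}
z^\ell\le(j-1)z^2+jz^3+\varphi(z),\qquad\text{with equality if }u(z)\ge0 .
\end{equation}
If $j=1$, then $u=\varphi=0$. If $j\ge3$, then $u$ has a local maximum $u(-1)=0$ and a local minimum at $1$, and $u(2)=2^j-3j+1\ge0$. So there is $z_0\in(1,2]$ such that $u\le0$ on $(-\infty,z_0]$, while $u$ is positive and increasing on $(z_0,\infty)$. On the latter interval,
$$
\varphi'(z)/z^2=\ell z^{\ell-3}-3j-2(j-1)/z
$$
is positive and increasing. Thus for all $j$, the function $\varphi(z)$ is a convex function of $z^3$, the quotient $\varphi(z)/(z+1)^2$ (taken to be $0$ at $-1$) is nondecreasing, and \eqref{eq:majorant} is an equality at $z=-1$ and at $z=c-1\ge2$.

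Apply Lemma~\ref{lem:clique} with all $b_{uv}=1$ and $\Phi(y)=\sum_i\bigl(jy_i+\varphi(y_i^{1/3})\bigr)$. The resulting clique has at most $c$ vertices. By \eqref{eq:majorant}, we obtain $x\in\R^c$ with $\sum_ix_i=0$, $\sum_ix_i^2=c(c-1)$ and
\begin{equation}\label{eq:odd}
\tr A^\ell\le(j-1)\sum_ix_i^2+j\sum_ix_i^3+\sum_i\varphi(x_i).
\end{equation}
We have $\sum_i(x_i+1)^2=c^2$, so $x_i\le c-1$ for all $i$. Therefore
$$
\sum_i(x_i+1)^3\le c^3,\qquad\sum_i\varphi(x_i)\le\frac{\varphi(c-1)}{c^2}\sum_i(x_i+1)^2=\varphi(c-1).
$$
Both are equalities at $(c-1,-1,\dots,-1)$, so this vector maximizes the right-hand side of \eqref{eq:odd} under the two constraints. By the equality cases of \eqref{eq:majorant}, the value there is $(c-1)^\ell-(c-1)$.

(ii) We use the theorem of Erd\H{o}s, Frankl and R\"odl~\cite{EFR}: if $\chi(F)=c+1$, then every $F$-free graph on $N$ vertices can be made $K_{c+1}$-free by deleting $o(N^2)$ edges.

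Let $G$ be $F$-free, and fix $\delta\in(0,1)$. Let $V_1$ be the set of vertices of degree at most $\delta^3\sqrt m$, let $V_3$ be the set of those of degree greater than $\sqrt m/\delta$, and let $V_2$ consist of the others. Then $|V_3|\le2\delta\sqrt m$ and $|V_2\cup V_3|\le2\delta^{-3}\sqrt m$. For large $m$, delete four sets of edges: those inside $V_1$; those between $V_1$ and $V_2$; those inside $V_3$; and at most $\delta^2m/2$ edges whose removal makes $G[V_2\cup V_3]$ free of $K_{c+1}$. In the remaining graph $G'$, all neighbors of a vertex of $V_1$ lie in the independent set $V_3$. So $G'$ is $K_{c+1}$-free.

The first deleted graph has maximum degree at most $\delta^3\sqrt m$. The second is bipartite, with degrees at most $\delta^3\sqrt m$ on one side and $\sqrt m/\delta$ on the other. The third has at most $2\delta\sqrt m$ vertices, and the fourth has at most $\delta^2m/2$ edges. Their spectral radii are therefore at most $\delta^3\sqrt m$, $\delta\sqrt m$, $2\delta\sqrt m$ and $\delta\sqrt m$, respectively. Thus $E=A(G)-A(G')$ satisfies, for every $q\ge3$,
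$$
\|E\|_q\le\|E\|_3\le\bigl(\|E\|_\infty\|E\|_2^2\bigr)^{1/3}\le(10\delta)^{1/3}\sqrt m .
$$
Applying \eqref{eq:schatten} and part (i) to $G'$, and using the triangle and H\"older inequalities for Schatten norms, we find
$$
\|A(G)\|_p\le\sqrt{2m\gamma_p(c)}+\|E\|_p,\qquad
\tr A(G)^\ell\le W_\ell(c,m)+\ell\,\|E\|_\ell\,(2m)^{(\ell-1)/2}.
$$
Each copy of $C_\ell$ accounts for $2\ell$ closed walks, and $\delta$ is arbitrary. This proves both upper bounds.

For the lower bounds, take the complete $c$-partite graph with parts of size $\lfloor(m/\binom c2)^{1/2}\rfloor$, and add $O(\sqrt m)$ isolated edges to reach size $m$. This graph is $c$-colorable, hence $F$-free, and only $O(m^{(\ell-1)/2})$ of its closed walks of length $\ell$ repeat a vertex. It attains both bounds asymptotically, except for the norm when $c=3$ and $p<4$. In that case we use the same construction with two parts.
\end{proof}

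\begin{proof}[\bf Proof of Corollary~\ref{cor:estrada}]
Let $\varphi(z)=e^z-1-z-z^2/2$, so that $\tr e^{A(G)}=n+m+\tr\varphi(A(G))$. The function $\varphi'(z)/z^2=\int_0^1(1-s)e^{sz}\,ds$ is increasing. Hence $\varphi(z)$ is a convex function of $z^3$. By Corollary~\ref{cor:multipartite}, $\tr\varphi(A(G))\le\tr\varphi(A(H))$ for some complete multipartite graph $H$ of order $n$ with at most $c$ parts.

Expanding in the principal minors of the matrix $B$ from the proof of Theorem~\ref{thm:schatten} gives $\det(I-zA(H))=1-\sum_{s\ge2}(s-1)k_s(H)z^s$. Since
$$
\sum_{\ell\ge1}\frac{z^\ell}{\ell}\tr A(H)^\ell=-\log\det(I-zA(H)),
$$
each $\tr A(H)^\ell$ is a fixed polynomial with nonnegative coefficients in the numbers $k_s(H)$. Zykov's theorem~\cite{Zykov} states that $k_s(H)\le k_s(T_c(n))$ for all $s$. So $\tr\varphi(A(H))\le\tr\varphi(A(T_c(n)))$, and consequently
$$
\tr e^{A(T_c(n))}-\tr e^{A(G)}\ge|E(T_c(n))|-m .
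$$
By Tur\'an's theorem, the right-hand side is positive unless $G\cong T_c(n)$.
\end{proof}

\section{A comparison with smaller exponents}\label{sec:comparison}

For nonadjacent vertices $u$ and $v$, the two \emph{symmetrizations} of a $G$-matrix $A$ at $u,v$ are the matrices $A_t$ with $t=\one\pm(e_u-e_v)$. For $A=A(G)$, they have the spectra of the two graphs produced by Zykov's operation. The following converse shows that Lemma~\ref{lem:convex} covers every smooth trace function to which this operation applies.

\begin{theorem}\label{thm:converse}
Let $\varphi\in C^3(\R)$, and let $P$ be its Taylor polynomial of degree two at $0$. The following are equivalent.
\begin{enumerate}
\item[\rm(a)] $\varphi(z)-P(z)$ is a convex function of $z^3$.
\item[\rm(b)] For every graph $G$, every $G$-matrix $A$ and all nonadjacent $u,v$, one of the two symmetrizations $A'$ of $A$ at $u,v$ satisfies $\tr\varphi(A')\ge\tr\varphi(A)$.
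\end{enumerate}
\end{theorem}

\begin{proof}[\bf Proof]
The function $\tr P(A_t)$ is affine on the segment joining the points $\one\pm(e_u-e_v)$. Hence (a) implies (b) by Lemma~\ref{lem:convex}.

Assume (b), and put $\psi=\varphi-P$. For $x\ne0$ and $\varepsilon\ge0$, let
$$
M(\varepsilon)=\begin{pmatrix}0&\sqrt{\varepsilon/2}&\sqrt{\varepsilon/2}\\ \sqrt{\varepsilon/2}&0&x\\ \sqrt{\varepsilon/2}&x&0\end{pmatrix},\qquad f(\varepsilon)=\tr\psi(M(\varepsilon)).
$$
Apply (b) to $M(\varepsilon)\oplus M(\varepsilon)$ and the first vertices of the two blocks. Both symmetrizations have the spectrum of $M(2\varepsilon)\oplus M(0)$. As $\tr P(M(\varepsilon))$ is affine in $\varepsilon$, we get $f(2\varepsilon)+f(0)-2f(\varepsilon)\ge0$.

The eigenvalues of $M(\varepsilon)$ are $-x$ and the two roots of $z^2-xz-\varepsilon$. One root is $x+\varepsilon/x-\varepsilon^2/x^3+O(\varepsilon^3)$. The other is $O(\varepsilon)$, and it contributes $O(\varepsilon^3)$ to $f$. Therefore
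$$
0\le\lim_{\varepsilon\to0}\frac{f(2\varepsilon)+f(0)-2f(\varepsilon)}{\varepsilon^2}=\frac{\psi''(x)}{x^2}-\frac{2\psi'(x)}{x^3}=\Bigl(\frac{\psi'(x)}{x^2}\Bigr)' .
$$
The function $\psi'(x)/(3x^2)$ extends continuously to $0$, so it is nondecreasing on $\R$. It is the derivative of $\psi$ with respect to $x^3$, and (a) follows.
\end{proof}

The next two examples show that smaller exponents cause difficulties already for unweighted graphs.

\begin{example}[Symmetrization below the exponent three]\label{ex:below}
Let $2<p<3$ and $G=2K_N$. Every application of Zykov's operation turns $G$ into $G'=K_{N-1}\cup(K_{N+1}-e)$. The spectrum of $G'$ consists of $N-2$, $0$, the eigenvalue $-1$ with multiplicity $2N-4$, and the roots of $z^2-(N-2)z-2(N-1)$. These roots are $N-2/N+O(N^{-2})$ and $-2+O(N^{-1})$. Hence
$$
\|A(G')\|_p^p-\|A(G)\|_p^p=p(p-3)N^{p-2}+O(1).
$$
For large $N$, every symmetrization of $G$ strictly decreases the Schatten $p$-norm.
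\end{example}

\begin{example}[Cubes versus squares]
For $G=C_7$, the right-hand side of \eqref{eq:positive} equals $7$, while the squares of the three positive eigenvalues sum to $4+8\cos^2(2\pi/7)>7.1$. So the $\ell_3$-norm in \eqref{eq:positive} cannot be replaced by the $\ell_2$-norm. The local Bollob\'as--Nikiforov inequality has the $\ell_2$-norm but involves only two eigenvalues, and it is not implied by our results.
\end{example}

Example~\ref{ex:below} limits the method, but it does not rule out an inequality of the form \eqref{eq:schatten} for $2<p<3$, with the coefficients given by the zero-sum vectors in $\R^c$. We leave that range open.

\end{document}
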